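# Invertible non-cyclic functions in large Bergman spaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borichev, Hedenmalm and Volberg proved that every Bergman space whose radial weight decreases at least doubly exponentially contains an invertible function that is not cyclic. We give a short elementary proof, under a weaker hypothesis and with a stronger conclusion. The logarithm of the function is built by an explicit recursion, each step of which uses one monomial and one real parameter. The same construction gives their theorems on difference quotients and on invariant subspaces of arbitrary index.

## 1. Introduction

Throughout, $\omega:[0,1)\to(0,1/e)$ is continuous and non-increasing, $\omega(z)=\omega(|z|)$, and $m$ is normalized area measure on the unit disk $\mathbb D$. For $0<p<\infty$, the space $B^p(\omega)$ consists of the analytic functions $g$ on $\mathbb D$ with
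$$\|g\|_p^p=\int_{\mathbb D}|g|^p\,\omega\,dm<\infty .$$
A function is *cyclic* if its polynomial multiples are dense.

### Known results

Shamoyan [9] constructed spaces of analytic functions in which an invertible element need not be cyclic. Borichev and Hedenmalm [4] showed that this happens in the classical Bergman spaces.

For rapidly decreasing weights, Nikolski [7, §2.8] found zero-free non-cyclic functions for a special class of weights. Atzmon [2] found zero-free invariant subspaces of index one under regularity assumptions. Hedenmalm and Volberg found invertible non-cyclic functions for $\omega(t)=e^{-1/(1-t)}$ (see [5, §2.1]). For a later account, see [6, §4].

The best result I know without regularity assumptions is the following.

**Theorem (Borichev–Hedenmalm–Volberg [5, Theorem 2.1]).** *Suppose that for some $\varepsilon\in(0,1)$*
$$\lim_{t\to1}\,(1-t)^{\varepsilon}\log\log\frac1{\omega(t)}=\infty, \tag{1}$$
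*and put $\widetilde\omega=\omega\exp\big[(\log\log\frac1\omega)^2\big]$. Then there is a zero-free $F\in B^1(\omega)$ with $1/F\in B^1(\widetilde\omega)$ such that $F^{1/p}$ is non-cyclic in $B^p(\omega)$ for every $0<p<\infty$.*

### Results of this paper

**Theorem 1.** *Suppose that*
$$\lim_{t\to1}\,(1-t)^k\log\frac1{\omega(t)}=\infty\qquad\text{for every }k>0. \tag{2}$$
*Then there are $F\in B^1(\omega)$ and $\gamma>0$ such that*
$$|F|\ge\gamma\,\omega\exp\sqrt{\log(1/\omega)}\qquad\text{on }\mathbb D, \tag{3}$$
*and $F^{1/p}$ is non-cyclic in $B^p(\omega)$ for every $0<p<\infty$.*

Condition (1) implies (2), and (3) makes $\widetilde\omega/|F|$ bounded. So Theorem 1 contains the theorem above. It requires $\log(1/\omega)$ to grow only superpolynomially in $1/(1-t)$, and it bounds $1/F$ pointwise, with a larger gain.

The construction also gives Theorems 2.2 and 2.3 of [5] under the weaker hypothesis. The *index* of a closed $z$-invariant subspace $\mathcal M$ is $\dim\mathcal M/z\mathcal M$.

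**Theorem 2.** *Assume (2).*

*(a) The function $F$ in Theorem 1 can be chosen so that $g=F^{1/2}$ satisfies*
$$\int_{\mathbb D}\int_{\mathbb D}\frac{|g(z)-g(\zeta)|^2}{|g(z)|^2\,|z-\zeta|^2}\,\omega(z)\,\omega(\zeta)\,dm(z)\,dm(\zeta)<\infty .$$

*(b) There are functions $F_1,F_2,\dots$ as in Theorem 1 such that, for every $0<p<\infty$ and every finite or infinite set $J\subset\mathbb N$, the invariant subspace of $B^p(\omega)$ generated by $\{F_j^{1/p}:j\in J\}$ has index $\operatorname{card}J$.*

### What is simpler

The only earlier proof I know is the original one. It needs:

- a Phragmén–Lindelöf theorem proved with infinite products and Lagrange interpolation [5, §5];
- an iterative convex regularization of the weight [5, §6];
- a long case analysis of the building blocks $(1-z)^{-\alpha}$ [5, §7];
- a separately adjusted block for each peak of $|F|\omega$ [5, §9].

We take $F=\exp(\lim f_n)$, where
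$$f_{n+1}=(1-W/a)\,f_n+(W+c)^2-c^2 .$$
Here $c\in[1,2]$, and $W=a(z/r)^N$ is a monomial that touches $\sqrt{\log(1/\omega)}-1$ from below. Three observations replace the machinery listed above.

1. We have $-|W|^2\le\operatorname{Re}(W+c)^2\le(\operatorname{Re}W+c)^2$. This asymmetry keeps $1/F$ smaller than the peaks of $F$.
2. The factor $1-W/a$ nearly vanishes at all $N$ new peaks, and so erases the previous function there. The peaks are therefore alike, and the single parameter $c$ adjusts them all.
3. Harnack's inequality bounds the mean of $|q|^p$ on one circle by its values at the peaks plus a quarter of its mean on the next circle. For a polynomial $q$, the last term can be absorbed.

Sections 2 and 3 contain the whole proof of Theorem 1. They use nothing beyond subharmonicity, the Schwarz lemma and Harnack's inequality.

**Credit.** The principle that maximal growth forces non-cyclicity comes from [4]. The plan of putting a prescribed mass of $|F|\omega$ near equidistributed points, at radii where a minorant touches the weight, comes from [5]. Lacunary constructions were used to produce subspaces of large index in [1, 3]. The first step of Lemma 1 is a growth argument of Borel's type, and Lemma 3 is an inequality of Marcinkiewicz–Zygmund type. No result from these sources is assumed.

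## 2. Three lemmas

Write
$$\omega=e^{-T^2},\qquad T(z)=T(|z|)>0 .$$
Then $T$ is continuous and non-decreasing, and (2) says that
$$(1-t)^k\,T(t)\to\infty\quad(t\to1)\qquad\text{for every }k>0. \tag{4}$$
Multiplying $\omega$ by a small constant changes $T$ by a bounded amount and does not affect the theorems. So we assume $T\ge4$.

**Lemma 1 (touching monomials).** *Let $T\ge4$ be continuous on $[0,1)$ and satisfy (4). There is a sequence of monomials $W(z)=a(z/r)^N$, with $a>0$, $0<r<1$ and $N\in\mathbb N$, along which*

*(a) $r\to1$, $N(1-r)\to\infty$ and $a/N\to\infty$;*

*(b) $W\le T-1$ on $[0,1)$, with equality at $r$;*

*(c) $N(t-r)\to0$ uniformly on $Z=\{t\in[0,1):W(t)\ge T(t)-3\}$.*

*Proof.* Put $S=T-3\ge1$. For $k\in\mathbb N$, let $\tau_k$ minimize $(1-t)^kS(t)$ on $[0,1)$. Then
$$1-\tau_k\le(1-t)\,S(t)^{1/k}\qquad\text{for all }t,$$
so $\tau_k\to1$. Moreover, $S(\tau_k)\ge k^3$ for infinitely many $k$. Otherwise the choice $t=\tau_{2k}$ would give $1-\tau_{2k}\ge(2k)^{-3/k}(1-\tau_k)$ for all large $k$. Iterating along the powers of $2$ would then keep $1-\tau_{2^j}$ bounded away from $0$.

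Let $k\to\infty$ through these values, and put
$$\tau=\tau_k,\qquad N=\lceil k\tau/(1-\tau)\rceil .$$
Eventually $S(\tau)\ge(1-\tau)^{-3}$, and hence $k/(1-\tau)\le S(\tau)^{2/3}$. Thus
$$N(1-\tau)\sim k,\qquad S(\tau)/N\to\infty .$$
Let $r$ minimize $(T(t)-1)\,t^{-N}$ on $(0,1)$, and put $a=T(r)-1$. Then (b) holds and $r\in Z$.

For $t\in Z$ we have
$$S(\tau)\Big(\frac{1-\tau}{1-t}\Big)^k\le S(t)\le W(t)=W(\tau)\Big(\frac t\tau\Big)^N\le\big(S(\tau)+2\big)\Big(\frac t\tau\Big)^N .$$
So, for large $k$, the concave function $\phi(t)=N\log t+k\log(1-t)$ satisfies
$$N\big(\phi(t)-\phi(\tau)\big)\ge-2N/S(\tau)\ge-1\qquad(t\in Z).$$
On the other hand, $0\le\phi'(\tau)\le1/\tau$. Also, uniformly for $|t-\tau|\le1/N$,
$$-\frac{\phi''(t)}N\ge\frac{k}{N(1-t)^2}\sim\frac1{1-\tau}\to\infty .$$
By Taylor's formula, $N\big(\phi(\tau\pm\delta/N)-\phi(\tau)\big)\to-\infty$ for each fixed $\delta\in(0,1)$. By concavity, $Z\subset(\tau-\delta/N,\tau+\delta/N)$ for large $k$.

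Hence $N(t-\tau)\to0$ uniformly on $Z$. Since $r\in Z$, this gives (c) and the first two claims of (a). It also gives $(1-r)/(1-\tau)=1+o(1/k)$. Therefore
$$a\ge S(r)\ge S(\tau)\Big(\frac{1-\tau}{1-r}\Big)^k\sim S(\tau),$$
and $a/N\to\infty$. ∎

We say that a statement holds for *late* $W$ if it holds for all but finitely many terms of this sequence. The *peak set* of $W$ is
$$E=\{z\in\mathbb D:\operatorname{Re}W(z)\ge T(z)-3\}.$$
It is compact, contains $r$, and is invariant under rotation by $2\pi/N$.

**Lemma 2 (peaks).** *Along the sequence of Lemma 1:*

*(a) $W\to0$ locally uniformly in $\mathbb D$;*

*(b) $|z|\to1$, $N(1-|z|)\to\infty$ and $W(z)/a\to1$, uniformly for $z\in E$;*

*(c) given $\mu>0$, for late $W$ there is $c\in[1,2]$ such that*
$$I(c):=\int_E e^{\operatorname{Re}(W+c)^2}\,\omega\,dm=\mu .$$

*Proof.* (a) For fixed $t<1$ we have $|W(z)|\le T(t)(|z|/t)^N$, and $N\to\infty$.

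(b) On $E$ we have $T-3\le\operatorname{Re}W\le|W|\le T-1$. So $|z|\in Z$, and $N(|z|-r)\to0$. This gives the first two claims and $|W|/a\to1$. The third follows because $|W|-\operatorname{Re}W\le2$ and $a\to\infty$.

(c) Since $|W+1|\le T$, we have $I(1)\le m(E)$, which tends to $0$ by (b).

To estimate $I(2)$, let $\delta=r/(4Na)$, and let $D$ be the disk with center $r-\delta$ and radius $\delta$. For $|z|\le r$ we have $|W'|\le Na/r$ and $T\le T(r)=a+1$. Hence $|W-a|\le\frac12$ on $D$. It follows that $D\subset E$, and that on $D$
$$\operatorname{Re}(W+2)^2-T^2\ge\big(a+\tfrac32\big)^2-\tfrac14-(a+1)^2>a .$$
So $I(2)\ge\delta^2e^a\to\infty$, because $a/N\to\infty$. Now apply the intermediate value theorem. ∎

For fixed $p\in(0,\infty)$ and a polynomial $q$, let $M(q,t)$ be the mean of $|q|^p$ over the circle $|z|=t$. It is non-decreasing in $t$.

**Lemma 3 (sampling).** *There is a constant $C_p$, depending only on $p$, such that if $q$ is a polynomial, $|z|<R\le1$ and $N(R-|z|)\ge C_p$, then*
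$$M(q,|z|)\le\frac1N\sum_{j=1}^N\big|q(e^{2\pi ij/N}z)\big|^p+\frac14\,M(q,R).$$

*Proof.* By the Schwarz lemma and the uniform continuity of $x^p$ on $[0,3^{1/p}]$, there is $\eta=\eta(p)\in(0,1)$ with the following property: if $u$ is analytic in $\mathbb D$ and $|u|^p\le3$, then $|u(0)|^p\le|u(\xi)|^p+\frac14$ for $|\xi|\le\eta$. Put $C_p=2\pi/\eta$.

We may assume $q\ne0$. Let $h>0$ be the harmonic function in $R\mathbb D$ with boundary values $|q|^p$. Let $|\zeta|=|z|$ and $d=(R-|z|)/2$. By subharmonicity and Harnack's inequality, $|q|^p\le h\le3h(\zeta)$ on the disk with center $\zeta$ and radius $d$.

Let $\zeta'$ be the nearest to $\zeta$ of the points $e^{2\pi ij/N}z$. Then $|\zeta'-\zeta|\le\pi/N\le\eta d$. Taking $u(\xi)=h(\zeta)^{-1/p}q(\zeta+d\xi)$, we get
$$|q(\zeta)|^p\le|q(\zeta')|^p+\tfrac14h(\zeta).$$
Average over $\zeta$. The mean of $h$ is $h(0)=M(q,R)$. ∎

## 3. Proof of Theorem 1

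### Construction

We define polynomials $f_n$ and radii $\rho_n\in(0,1)$ such that
$$T(\rho_n)\ge2b_n+12n,\qquad\text{where } b_n=\max_{\overline{\mathbb D}}|f_n|. \tag{5}$$
Start with $f_1=0$ and any $\rho_1$ satisfying (5).

Given $f_n$ and $\rho_n$, take a late monomial $W_n=a_n(z/r_n)^{N_n}$, with peak set $E_n$. Let $c_n\in[1,2]$ be given by Lemma 2(c) with $\mu=2^{-n}$. Put
$$f_{n+1}=(1-W_n/a_n)\,f_n+(W_n+c_n)^2-c_n^2. \tag{6}$$
Note that $f_{n+1}-f_n=W_n\,(W_n+2c_n-f_n/a_n)$. By Lemmas 1 and 2, we can take $W_n$ so late that $a_n\ge\max(N_n,2b_n)$ and

- (i) $|f_{n+1}-f_n|\le2^{-n}$ for $|z|\le\rho_n$;
- (ii) $|(1-W_n/a_n)f_n|\le1$ on $E_n$;
- (iii) $\rho_n<|z|\le1-2n/N_n$ on $E_n$.

Then choose $\rho_{n+1}\ge1-n/N_n$ so that (5) holds for $n+1$.

The radii $\rho_n$ increase to $1$. The set $E_n$ lies in the annulus $A_n=\{\rho_n\le|z|<\rho_{n+1}\}$, and
$$N_n(\rho_{n+1}-|z|)\ge n\qquad(z\in E_n). \tag{7}$$
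By (i), the $f_n$ converge locally uniformly to an analytic function $f$, and $|f-f_{n+1}|\le1$ on $A_n$. Put $F=e^f$.

### The size of $F$

On $A_n$, by (5) and $a_n\ge2b_n$,
$$|(1-W_n/a_n)f_n|\le b_n+b_nT/a_n\le(T/2-6)+T/2=T-6 .$$
Since $c_n^2\le4$, formula (6) and condition (ii) give
$$\big|f-(W_n+c_n)^2\big|\le\begin{cases}T-1&\text{on }A_n,\\ 6&\text{on }E_n.\end{cases} \tag{8}$$

Everywhere in $\mathbb D$ we have $\operatorname{Re}(W_n+c_n)^2\ge-(\operatorname{Im}W_n)^2\ge-(T-1)^2$. Off $E_n$ we have $|\operatorname{Re}W_n+c_n|\le T-1$, so there $\operatorname{Re}(W_n+c_n)^2\le(T-1)^2$. Since $(T-1)^2+(T-1)=T^2-T$, (8) yields
$$|F|\ge\omega e^{T}\ \text{ on }A_n,\qquad |F|\omega\le e^{-T}\ \text{ on }A_n\setminus E_n,\qquad \int_{E_n}|F|\omega\,dm\le e^6\,2^{-n}. \tag{9}$$
The annuli $A_n$ cover $\mathbb D$ apart from the disk $|z|<\rho_1$, on which $f$ is bounded. Hence $F\in B^1(\omega)$ and (3) holds.

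### Non-cyclicity

Fix $p$, and let $q$ be a polynomial. The probability measure
$$d\nu_n=2^n\,\mathbf 1_{E_n}\,e^{\operatorname{Re}(W_n+c_n)^2}\,\omega\,dm$$
is invariant under rotation by $2\pi/N_n$. By (8), it is at most $e^62^n\mathbf 1_{E_n}|F|\omega\,dm$.

Let $n\ge C_p$. By (7), Lemma 3 applies to every $z\in E_n$, with $N=N_n$ and $R=\rho_{n+1}$. Integrating it against $\nu_n$ gives
$$M(q,\rho_n)\le e^6\,2^n\int_{E_n}|q|^p|F|\,\omega\,dm+\frac14M(q,\rho_{n+1}). \tag{10}$$
The number $K=\sup_{n\ge C_p}2^{-n}M(q,\rho_n)$ is finite, because $q$ is bounded on $\mathbb D$. By (10), $K\le e^6\|qF^{1/p}\|_p^p+K/2$. Therefore
$$M(q,\rho_n)\le e^6\,2^{n+1}\,\|qF^{1/p}\|_p^p\qquad(n\ge C_p). \tag{11}$$

Let $z_n=r_ne^{i\pi/(2N_n)}$. Since $r_n\in E_n$, (7) gives $\rho_{n+1}-|z_n|\ge1/N_n$. By subharmonicity, Harnack's inequality and (11),
$$|q(z_n)|^p\le2N_n\,M(q,\rho_{n+1})\le e^6\,2^{n+3}N_n\,\|qF^{1/p}\|_p^p .$$

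Suppose that $F^{1/p}$ is cyclic. Then there are polynomials $q_j$ with $q_jF^{1/p}\to1$ in norm, and hence pointwise. Since $n\le N_n\le a_n$, passing to the limit gives
$$1/|F(z_n)|\le C\,2^nN_n\le C\,2^{a_n}a_n\qquad(n\ge C_p),$$
with $C$ independent of $n$. But $W_n(z_n)=ia_n$ and $T(z_n)-1=a_n$, so (8) gives
$$1/|F(z_n)|\ge\exp(a_n^2-a_n-4).$$
These two bounds are incompatible as $a_n\to\infty$. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### (a) Difference quotients

We arrange that $f$ is controlled by a slowly varying minorant $U$ of $T$. Multiplying $\omega$ by a constant again, assume that $T(t)\ge4/(1-t)$. Define
$$\frac1{U(t)}=\max_{0\le s<1}\Big(\frac1{T(s)}-(t-s)_+\Big),\qquad U(z)=U(|z|).$$
Then $U\le T$, and $1/U$ is positive, non-increasing and $1$-Lipschitz. The maximum is attained at some $s\le t$, and for this $s$ we have $t-s<1/T(s)\le(1-s)/4$. Thus $U(t)\ge T(s)$ and $1-t\ge\frac34(1-s)$. It follows that $U\ge4$, that $U(t)\ge3/(1-t)$, and that $U$ satisfies (4).

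Apply Lemma 1 to $U$. We claim that $U(r)=T(r)$ for late $W$. If $U(r)<T(r)$, the maximum for $t=r$ is attained at some $s<r$. Then for $t$ near $r$,
$$\frac1{W(t)+1}\ge\frac1{U(t)}\ge\frac1{a+1}-(t-r),$$
with equality at $t=r$. Comparing the derivatives of the outer terms at $r$ gives $Na/r=(a+1)^2$. This is impossible for late $W$, since $a/N\to\infty$ and $r\to1$.

Consequently these monomials also satisfy the conclusions of Lemma 1 for $T$. Use them in Section 3, and require (5) with $U(\rho_n)$ in place of $T(\rho_n)$. Since $|W_n|\le U-1$, the proof of (8) gives $|f|\le(U+1)^2+U-1$ on each $A_n$. So $|f|\le CU^2$ on $\mathbb D$.

The disk $|\zeta-z|\le1/(2U(z))$ lies in $\mathbb D$, and on it $U(\zeta)\le2U(z)$. By the Schwarz lemma, $|f(\zeta)-f(z)|\le CU(z)^3|\zeta-z|$ on this disk. For $g=e^{f/2}$ and $|\zeta-z|\le U(z)^{-3}$, this gives
$$\frac{|g(z)-g(\zeta)|^2}{|g(z)|^2\,|z-\zeta|^2}\le C\,U(z)^6\Big(1+\frac{|F(\zeta)|}{|F(z)|}\Big).$$
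For $|\zeta-z|>U(z)^{-3}$, the same bound follows from the triangle inequality.

The functions $U^6\omega$ and $U^6\omega/|F|$ are bounded, by $U\le T$ and (3). Since $F\in B^1(\omega)$, the double integral converges. ∎

### (b) Arbitrary index

We run the construction for all $j$ at once, starting the $j$-th function at step $j$. Put $f_{j,n}=-j$ for $n\le j$.

At step $n$, let $b_n=\max_{j\le n}\max_{\overline{\mathbb D}}|f_{j,n}|$. For $j\le n$, define $f_{j,n+1}$ from $f_{j,n}$ by (6), with $e^{2\pi ij/n}W_n$ in place of $W_n$. The corresponding peak sets $E_{j,n}$ are rotations of $E_n$, so the same $c_n$ serves for all $j$. Take $W_n$ so late that (i)–(iii) hold for every $j\le n$ and the sets $E_{1,n},\dots,E_{n,n}$ are disjoint. This is possible because $W_n/a_n$ is close to $e^{-2\pi ij/n}$ on $E_{j,n}$.

Let $F_j=\exp(\lim_nf_{j,n})$. The estimates of Section 3 apply to $F_j$ and $E_{j,n}$ for $n\ge j$, with $z_n$ rotated accordingly. So each $F_j$ is as in Theorem 1. Moreover,
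$$|F_l|\,\omega\le e^{-\max(l,n)}\quad\text{on }E_{j,n}\qquad(j\le n,\ l\ne j). \tag{12}$$
For $l\le n$ this follows from (9), (5) and disjointness. For $l>n$ it holds because (i) gives $|F_l|\le e^{1-l}$ on $|z|\le\rho_l$.

Fix $p$. Let $G=\sum_lq_lF_l^{1/p}$ be a finite sum with polynomial coefficients. For an integer $n_0\ge C_p$ to be chosen, put
$$K=\sup\{2^{-n}M(q_j,\rho_n):\ j\ge1,\ n\ge\max(j,n_0)\}<\infty .$$
Since $\frac12+\sum_l\frac1{4l^2}<1$, we have
$$|q_j|^p|F_j|\le2^p|G|^p+\sum_{l\ne j}(4l^2)^p\,|q_l|^p|F_l| .$$
Let $n\ge\max(j,n_0)$. Then $\int_{E_{j,n}}|q_l|^p\,dm\le M(q_l,\rho_{n+1})\le2^{\max(l,n)+1}K$. Together with (12), this gives
$$\int_{E_{j,n}}|q_j|^p|F_j|\,\omega\,dm\le2^p\|G\|_p^p+\epsilon_nK,\qquad \epsilon_n=2\sum_{l\ge1}(4l^2)^p\,(2/e)^{\max(l,n)} .$$
As $\epsilon_n\to0$, we can choose $n_0$, depending only on $p$, so that $e^6\epsilon_n\le\frac14$ for $n\ge n_0$. Then (10), applied to each pair $q_j,F_j$, gives $K\le e^62^p\|G\|_p^p+\frac34K$. Hence
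$$|q_j(0)|^p\le2^{\max(j,n_0)}K\le C_{j,p}\,\|G\|_p^p .$$

We conclude in the standard way (compare [3, 8]). Let $\mathcal M$ be the invariant subspace generated by $\{F_j^{1/p}:j\in J\}$. By the last inequality, the maps $G\mapsto q_j(0)$, $j\in J$, are well defined and extend to continuous linear functionals $\ell_j$ on $\mathcal M$. They vanish on $z\mathcal M$, and $\ell_j(F_l^{1/p})=\delta_{jl}$. So the generators are linearly independent modulo $z\mathcal M$. In particular, the index is infinite if $J$ is infinite.

Finally, $z\mathcal M$ is closed, because multiplication by $z$ is bounded below on $B^p(\omega)$. If $J$ is finite, the sum of $z\mathcal M$ and the span of the generators is therefore closed. It is also dense in $\mathcal M$, so the index equals $\operatorname{card}J$. ∎

**Remark.** In [5, §4], the theorem on bilaterally invariant subspaces [5, Theorem 2.4] is deduced from the statement of Theorem 2(a) by an operator-theoretic argument that does not depend on how $F$ is built. The present paper therefore replaces all of Sections 5–9 of [5].
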